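\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Li}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Face}{\mathcal F}
\newcommand{\lr}{\mathcal{LR}}
\newcommand{\hG}{\hat G}
\newcommand{\hB}{\hat B}
\newcommand{\hT}{\hat T}
\newcommand{\hw}{\hat w}
\newcommand{\hnu}{{\hat\nu}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Reduction rules for branching in arbitrary characteristic}
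\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For complex reductive groups $G\subset\hG$, Ressayre proved that the branching
coefficients on a regular face of the branching cone are branching coefficients
of Levi subgroups. We determine what becomes of this rule over any algebraically
closed field, and we extend it from multiplicities to all $\Ext$ groups between
Weyl modules of $G$ and dual Weyl modules of $\hG$. A regular face comes with a
power $q$ of the characteristic. The rule holds for all $\Ext$ groups if $q=1$.
It fails, already for multiplicities, whenever $q>1$, under a necessary proviso
in characteristic~$2$. On every regular face it holds up to a bounded power of
Frobenius, and it holds exactly for multiplicities once the Levi subgroups are
thickened. For pairs defined over $\ZZ$ we show that $q=1$, and that the rule
holds over every commutative ring.
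\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\geq0$. When
$p=0$, a ``power of $p$'' means $1$. Consider connected reductive groups
$G\subset\hG$, with maximal tori $T\subset\hT$ and Borel subgroups
$B\subset\hB$ containing them. For a dominant weight $\nu$ in the character
group $X(T)$, let $V_\nu$ be the Weyl module of highest weight $\nu$, and define
$V_\hnu$ likewise for $\hG$. The branching problem asks for the spaces
\[
E^i_{\nu\,\hnu}(G,\hG)=\Ext^i_G(V_\nu,V_\hnu^*)=H^i(G,V_\nu^*\otimes V_\hnu^*),
\]
and first of all for the coefficients
$c_{\nu\,\hnu}(G,\hG)=\dim E^0_{\nu\,\hnu}(G,\hG)$. These count the highest
weight vectors for $G$ in $V_\hnu^*$. If $p=0$ they are the usual
multiplicities, and $E^i=0$ for $i>0$. If $p>0$ they may differ from their
complex analogues, and the higher groups need not vanish.

Each $(\nu,\hnu)$ defines a line bundle $\Li$ on $X=G/B\times\hG/\hB$, with
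weight $(-\nu,-\hnu)$ at the base point. For dominant weights,
$H^0(X,\Li)=V_\nu^*\otimes V_\hnu^*$. By finite generation of invariants, the
$(\nu,\hnu)$ with $c_{\nu\,\hnu}\neq0$ generate a polyhedral cone $\lr(G,\hG)$
in $(X(T)\times X(\hT))\otimes\QQ$.

\bigskip
Let $\Face$ be a \emph{regular} face of this cone, meaning one that contains a
pair of regular weights. Proposition~\ref{prop:face} below attaches to $\Face$ a
subtorus $S\subset T$, an element $\hw$ of the Weyl group of $\hG$, and a power
$q$ of $p$. Writing centralizers as exponents, we have
$\hG^S\cap\hw\hB\hw^{-1}=\hB^S$, and the span of $\Face$ is defined by
\begin{equation}\label{eq:span}
(\nu+\hw\hnu)_{|S}=0 .
\end{equation}
The integer $q$ is the degree of the map $\eta$ in \eqref{eq:eta}, and it can be
computed from the root data. The subvariety $C=G^SB/B\times\hG^S\hw\hB/\hB$ of
$X$ is the flag variety of $G^S\times\hG^S$. Restriction to $C$ therefore gives
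maps
\[
\rho^i\colon E^i_{\nu\,\hnu}(G,\hG)\longto E^i_{\nu\,\hw\hnu}(G^S,\hG^S).
\]

Two more notations are needed. Hochschild $i$-cochains are sections of $\Li$
over $G^i\times X$. Raising them to the $q$-th power defines additive maps
$\Phi_q\colon E^i_{\nu\,\hnu}\to E^i_{q\nu\,q\hnu}$, which commute with
$\rho^i$. Note that $\Phi_1$ is the identity. Next, if $p>0$, the thickening
$W_{[r]}$ of a closed subvariety $W$ is the subscheme defined by the $p^r$-th
powers of its equations. Thus $G^S_{[r]}\subset G$ is the product of $G^S$ and
the $r$-th Frobenius kernel, and $C_{[r]}\subset X$ is a homogeneous space under
$G^S_{[r]}\times\hG^S_{[r]}$.

\begin{theo}\label{th:main}
Let $\Face$ be any regular face, and let $(\nu,\hnu)$ be dominant weights
satisfying \eqref{eq:span}.
\begin{enumerate}
\item[(i)] For every $i\geq0$, the kernel of $\rho^i$ is killed by $\Phi_q^i$
and its cokernel by $\Phi_q^{i+1}$. In particular, every $\rho^i$ is an
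isomorphism if $q=1$, and in all cases
\begin{equation}\label{eq:sandwich}
c_{\nu\,\hnu}(G,\hG)\leq c_{\nu\,\hw\hnu}(G^S,\hG^S)\leq c_{q\nu\,q\hnu}(G,\hG).
\end{equation}
\item[(ii)] If $p>0$, there is an integer $r$ depending only on $\Face$, equal
to $0$ when $q=1$, such that $c_{\nu\,\hnu}(G,\hG)$ is the rank of the
restriction map
\[
H^0(C_{[r]},\Li)^{G^S_{[r]}}\longto H^0(C,\Li)^{G^S}.
\]
\end{enumerate}
\end{theo}

The next theorem says that the uncorrected rule holds only when $q=1$.

\begin{theo}\label{th:iff}
If $q>1$, there are roots $\alpha$ of $G$ and $\hat\alpha$ of $\hG$ such that
\begin{equation}\label{eq:cong}
\langle\nu,\alpha^\vee\rangle\equiv\langle\hnu,\hat\alpha^\vee\rangle\equiv0\pmod p
\end{equation}
for all $(\nu,\hnu)\in\Face$ with $c_{\nu\,\hnu}\neq0$.

Suppose that $p\neq2$, or that one of $G$, $\hG$ has no coroot divisible by $2$
in its cocharacter lattice (for instance, its derived group is simply
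connected). Then the following are equivalent:
\begin{enumerate}
\item[(a)] $q=1$;
\item[(b)] all the $\rho^i$ are isomorphisms, for all dominant weights
satisfying \eqref{eq:span};
\item[(c)] $c_{\nu\,\hnu}(G,\hG)=c_{\nu\,\hw\hnu}(G^S,\hG^S)$ for all these
weights;
\item[(d)] the group generated by the $(\nu,\hnu)\in\Face$ with
$c_{\nu\,\hnu}\neq0$ projects onto $X(T)$ and onto $X(\hT)$.
\end{enumerate}
\end{theo}

For the pairs most often studied, no prime has to be excluded. The \emph{type}
of $(G,\hG)$ consists of the two root data and the restriction map
$X(\hT)\to X(T)$.

\begin{theo}\label{th:Z}
\begin{enumerate}
\item[(i)] If $(G,\hG)$ has the type of a pair in characteristic zero, then
$q=1$ for every regular face.
\item[(ii)] Let $G\subset\hG$ be a closed immersion of split reductive group
schemes over a principal ideal domain $R$ of characteristic zero, such as $\ZZ$,
with split maximal tori $T\subset\hT$ and Borel subgroups $B\subset\hB$. Let
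$(\nu,\hnu)$ be dominant weights in the span of a regular face for the geometric
generic fiber. Then all the maps $\rho^i$, formed over any commutative
$R$-algebra, are isomorphisms.
\end{enumerate}
\end{theo}

Part (i) applies, for example, to $\hG=\GL(V)$ whenever the character of $V$ is
a sum of Weyl characters of $G$.

\bigskip
These results come from a geometric statement. Let $G\to H$ be any homomorphism
of connected reductive groups, and let $X$ be the quotient of $H$ by a reduced
parabolic subgroup. Take a one-parameter subgroup $\lambda$ of $G$, with
parabolic subgroup $P=P(\lambda)$ and Levi subgroup $G^\lambda$, and a component
$C$ of $X^\lambda$. Let $C^+$ be the set of $x$ with
$\lim_{t\to0}\lambda(t)x\in C$, let $Z$ be its closure, and consider
\begin{equation}\label{eq:eta}
\eta\colon Y=G\times_PZ\longto X,\qquad [g:x]\longmapsto gx .
\end{equation}
The pair $(C,\lambda)$ is \emph{dominant} if $\eta$ is surjective. We call it
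\emph{radicial of degree $q$} if moreover $k(Y)/k(X)$ is purely inseparable of
degree $q$. For $q=1$ these are the covering pairs of \cite{Re10}.

\begin{theo}\label{th:geom}
Let $(C,\lambda)$ be radicial of degree $q$. Let $\Li$ be a globally generated
$G$-linearized line bundle on $X$ whose fibers over $C$ have $\lambda$-weight
zero. Consider the restriction maps
\[
\rho^i\colon H^i(G,H^0(X,\Li))\longto H^i(G^\lambda,H^0(C,\Li)).
\]
\begin{enumerate}
\item[(i)] The kernel of $\rho^i$ is killed by $\Phi_q^i$ and its cokernel by
$\Phi_q^{i+1}$.
\item[(ii)] Let $h$ be the sum of the positive weights of $\lambda$ on
$\mathfrak g$, with multiplicities. Assume that $p>0$ and $p^r>(q-1)h$. A
section lies in the image of $\rho^0$ if and only if it extends to a
$G^\lambda_{[r]}$-invariant section over $C_{[r]}$.
\end{enumerate}
\end{theo}

For $k=\CC$ and $i=0$, Theorems~\ref{th:main}(i) and~\ref{th:geom}(i) are the
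two main theorems of Ressayre \cite{Re21}. They followed work of Brion
\cite{Br}, Derksen--Weyman \cite{DW}, King--Tollu--Toumazet \cite{KTT} and Roth
\cite{Ro}. Later, Chaput and Ressayre \cite{ChRe} treated maps $\eta$ of degree
$2$, and Besson, Jeralds and Kiers \cite{BJK} treated weight multiplicities of
Demazure modules. These are all results on multiplicities in characteristic
zero. Ressayre's equality passes formally to characteristic $p$ when the
restricted modules have good filtrations, as for tensor products, but in general
they do not. In modular representation theory the closest result is Donkin's
truncation to Levi subgroups (see \cite[\S4.2]{Do} and \cite{CP}). It
corresponds to a case where $\eta$ is an isomorphism; see
Remark~\ref{rem:coef}.

From \cite{Re21} we keep the passage through $Y$ and the use of the normality of
Schubert varieties. Lemma~\ref{lem:P} is a classical weight argument, of the
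kind used in \cite{Te}. The higher direct images under $\eta$ are controlled by
the correspondences of Chatzistamatiou and R\"ulling \cite{CR}, whose argument
we adapt to inseparable maps.

Section~\ref{sec:ex} shows that $q>1$ occurs in every positive characteristic,
that the upper bound in \eqref{eq:sandwich} is attained, and that the proviso in
Theorem~\ref{th:iff} is needed. For $q>1$ and $i>0$ we obtain a reduction only
up to Frobenius, and $\rho^i$ can then have a kernel.

\section{Proof of Theorem~\ref{th:geom}}

We use the following facts, valid in any characteristic \cite[Chapter~3]{BK}.
Schubert varieties are normal. A globally generated line bundle on a flag
variety has no higher cohomology on them, and the character of its space of
sections is given by Demazure's formula. Their Bott--Samelson resolutions
$\theta$ satisfy $R\theta_*\Oo=\Oo$. These facts apply to $Z$, because $C^+$ is
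an orbit of the parabolic subgroup $P_H(\lambda)$ of $H$.

In this section, weights are weights of $\lambda$.

\begin{lemma}\label{lem:Z}
The weights of $H^0(Z,\Li)$ are nonpositive, and restriction maps its part of
weight zero isomorphically onto $H^0(C,\Li)$.
\end{lemma}

\begin{proof}
The limit map $\pi\colon C^+\to C$ is affine. Let $\Omega\subset C$ be open and
affine. The weights of $k[\pi^{-1}\Omega]$ are nonpositive, and the ideal $I$ of
$\Omega$ is the sum of the negative weight spaces. The graded module
$N=H^0(\pi^{-1}\Omega,\Li)$ is finitely generated and $N/IN$ has weight zero. By
the graded Nakayama lemma, the weights of $N$ are nonpositive and
$N_0\simeq N/IN$. Hence each $\sigma\in H^0(C,\Li)$ has a unique extension
$\sigma^+$ of weight zero to $C^+$. The same holds for the powers of $\Li$.

We must show that $\sigma^+$ is regular on $Z$. Let $W$ be the part of weight
zero of $H^0(X,\Li)$. Sections of nonzero weight vanish on $C$, so $W$ generates
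$\Li_{|C}$. Thus $\bigoplus_{n\geq0}H^0(C,\Li^n)$ is finite over $\Sym W$, and
$\sigma$ satisfies an equation $\sigma^n+a_1\sigma^{n-1}+\dots+a_n=0$ with
$a_j\in\Sym^jW$. By uniqueness, $\sigma^+$ satisfies the same equation. We
conclude by the normality of $Z$.
\end{proof}

\begin{lemma}\label{lem:P}
The restriction $H^i(P,H^0(Z,\Li))\to H^i(G^\lambda,H^0(C,\Li))$ is an
isomorphism for all $i$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of $P$, and let $M$ be a $P$-module with
nonpositive weights. Since $U$ raises weights, $M_0$ is a submodule on which $U$
acts trivially. Consider the spectral sequence
$H^a(G^\lambda,H^b(U,M))\Rightarrow H^{a+b}(P,M)$. As $\lambda$ is central in
$G^\lambda$, only the part of weight zero of $H^b(U,M)$ contributes.

The normalized Hochschild complex of $U$ has terms $M\otimes J^{\otimes b}$,
where the augmentation ideal $J\subset k[U]$ has negative weights. Its part of
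weight zero is therefore $M_0$, in degree $0$. So the maps
$H^i(G^\lambda,M_0)\to H^i(P,M_0)\to H^i(P,M)$ are isomorphisms. The inverse of
the first is restriction to $G^\lambda$. Now take $M=H^0(Z,\Li)$ and apply
Lemma~\ref{lem:Z}.
\end{proof}

We recall what we need from \cite[\S\S1.3, 3.1 and 3.2]{CR}. Let $A$ and $A'$ be
smooth irreducible varieties of dimension $n$, not necessarily proper. An
$n$-cycle on $A\times A'$ whose support is proper over $A'$ induces maps
$H^b(A,\Oo)\to H^b(A',\Oo)$, with the following properties.
\begin{itemize}
\item They are compatible with the composition of correspondences, defined by
the refined intersection product.
\item The transposed graph of a morphism $A'\to A$ induces the pullback.
\item A cycle whose support does not dominate $A'$ induces zero.
\end{itemize}

\begin{lemma}\label{lem:Frob}
Set $\mathcal H^0=\eta_*\Oo_Y/\Oo_X$ and $\mathcal H^b=R^b\eta_*\Oo_Y$ for
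$b>0$. The $q$-th power map of $\Oo_Y$ induces zero on every $\mathcal H^b$. In
particular, these sheaves vanish if $q=1$.
\end{lemma}

\begin{proof}
The $q$-th power of a section of $\eta_*\Oo_Y$ lies in $k(X)$ and is integral
over $\Oo_X$. This settles the case $b=0$.

For $b>0$ we first resolve $Y$. Take a Borel subgroup $B'\subset P$. Its image
lies in a Borel subgroup of $P_H(\lambda)$, so $Z$ has a $B'$-equivariant
Bott--Samelson resolution $Z'\to Z$. Let $D\to G/B'$ be a Bott--Samelson
resolution of the Schubert variety that maps birationally onto $G/P$. Consider
\[
Y'=D\times_{G/B'}(G\times_{B'}Z')\longto D\times_{G/P}Y\longto Y .
\]
Locally, the two arrows are products of $Z'\to Z$ and of $D\to G/P$ with
identity maps. So $Y'$ is smooth, projective and birational to $Y$, and the
derived direct image of $\Oo_{Y'}$ is $\Oo_Y$. We may therefore replace $\eta$
by the composite $f\colon Y'\to X$.

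Let $\Omega\subset X$ be open and affine, and set $V=f^{-1}\Omega$. Let
$F\colon V\to V^{(q)}$ be the relative $q$-th power Frobenius, which is the
identity if $q=1$. Since $k(V)^q\subset k(\Omega)$, there is a rational map
$\varphi\colon\Omega\dashrightarrow V^{(q)}$ with $\varphi\circ f=F$. The
closure $\Gamma$ of its transposed graph lies in
$V^{(q)}\times_{\Omega^{(q)}}\Omega$, so it is proper over $\Omega$.

Compose $\Gamma$ with the transposed graph of $f$. The result is represented by
a cycle supported on $\Gamma\times_\Omega V\subset V^{(q)}\times V$. Over the
preimage in $V$ of the domain of $\varphi$, this cycle is the transposed graph
of $F$. So it differs from that graph by a cycle which does not dominate $V$. It
follows that $F^*$ factors as
\[
H^b(V^{(q)},\Oo)\longto H^b(\Omega,\Oo)\longto H^b(V,\Oo).
\]
The middle group is zero. Hence $F^*=0$, and so is the $q$-th power map of
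$H^b(V,\Oo)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}(i)]
Write $H^*_G(X,-)$ for equivariant cohomology, computed on the simplicial scheme
$G^\bullet\times X$. Since $\Li$ has no higher cohomology on $X$ or on $Z$,
\begin{align*}
H^i_G(X,\Li)&=H^i(G,H^0(X,\Li)),\\
H^i_G(Y,\eta^*\Li)&=H^i_P(Z,\Li)=H^i(P,H^0(Z,\Li)).
\end{align*}
By Lemma~\ref{lem:P}, this identifies $\rho^i$ with $\eta^*$, compatibly with
$\Phi_q$.

Let $\mathcal K(\Li)$ be the cone of $\Li\to R\eta_*\eta^*\Li$. Its cohomology
sheaves are the $\Li\otimes\mathcal H^b$, for $b\geq0$. The $q$-th power map
gives a morphism $\mathcal K(\Li)\to\mathcal K(\Li^q)$ of complexes of abelian
sheaves on $G^\bullet\times X$. By Lemma~\ref{lem:Frob}, it is zero on
cohomology sheaves.

The group $H^i_G(X,\mathcal K(\Li))$ has a natural filtration whose $i+1$ graded
pieces are subquotients of the groups $H^{i-b}_G(X,\Li\otimes\mathcal H^b)$,
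$0\leq b\leq i$. The map $\Phi_q$ is zero on each piece, for $\Li$ and for its
powers. So $\Phi_q^{i+1}$ kills $H^i_G(X,\mathcal K(\Li))$. Finally, the
cokernel of $\rho^i$ embeds in this group, and its kernel is a quotient of
$H^{i-1}_G(X,\mathcal K(\Li))$, which is zero for $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geom}(ii)]
The condition is clearly necessary, and by (i) we may assume $q>1$. Then
$P\neq G$, so $h\geq1$ and $p^r\geq q$. Let $s$ be an invariant section over
$C_{[r]}$ and let $\sigma=s_{|C}$. The section $\sigma^+$ of Lemma~\ref{lem:Z}
is $P$-invariant. It defines a $G$-invariant section $\tau$ of $\eta^*\Li$ by
$\tau([g:x])=g\sigma^+(x)$. We show that $\tau$ descends to $X$.

Let $U^-$ be the unipotent radical of $P(\lambda^{-1})$, and let $U^-_q$ be the
kernel of its $q$-th power Frobenius. Then $U_q^-\subset G^\lambda_{[r]}$, and
the weights of $k[U^-_q]$ are at most $(q-1)h$. On the closed subscheme
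\[
\mathcal R=\{(u,x)\in U^-_q\times C^+\ :\ u^{-1}x\in C^+\}
\]
of $U_q^-\times C^+$, consider the section
$\delta(u,x)=u\,\sigma^+(u^{-1}x)-\sigma^+(x)$. It has weight zero.

Use the notation $\Omega$, $I$, $N$ from the proof of Lemma~\ref{lem:Z}. The
sections $s$ and $\sigma^+$ agree on $C^+\cap C_{[r]}$, because they have weight
zero and agree on $C$. Since $s$ is $U_q^-$-invariant, $\delta$ vanishes on
$\mathcal R\cap(U^-_q\times C_{[r]})$. Over $\Omega$, it therefore lies in the
image of $k[U_q^-]\otimes I^{p^r}N$. The weights of this space are at most
$(q-1)h-p^r<0$. Hence $\delta=0$.

The ring $A=k(Y)\otimes_{k(X)}k(Y)$ is local, and the elements of its maximal
ideal have zero $q$-th power. The two natural $A$-points of $G\times_PC^+$ have
the same image in $X$, and they agree modulo the maximal ideal. Using the chart
$U^-$ of $G/P$, we can thus write them as $[g:x]$ and $[gu:u^{-1}x]$, with
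$g\in G(A)$ and $(u,x)\in\mathcal R(A)$. As $\delta=0$, the section $\tau$ takes
the same value at both. An element $a\in k(Y)$ with $a\otimes1=1\otimes a$ lies
in $k(X)$, so $\tau$ is a rational section of $\Li$ on $X$. Its $q$-th power is
regular by Lemma~\ref{lem:Frob}, hence so is $\tau$.
\end{proof}

\begin{remark}\label{rem:coef}
For $q=1$ the proof of (i) allows coefficients. Let $\Li$ be globally generated,
with weight $\kappa$ over $C$, and let $M$ be a $G$-module whose weights are at
most $-\kappa$. The same argument gives
\[
H^i(G,H^0(X,\Li)\otimes M)\simeq H^i(G^\lambda,H^0(C,\Li)\otimes M).
\]
For $X=G/B$, $\lambda$ dominant and $C=P/B$, the map $\eta$ is an isomorphism,
and this is the known truncation of $\Ext^i_G(V_\nu,M)$ to $G^\lambda$.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}

From now on $H=G\times\hG$ and $X=G/B\times\hG/\hB$. We identify pairs of weights
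with line bundles; pairs of regular dominant weights are the ample ones. We need
to know that regular faces come from radicial pairs. In characteristic zero this
is due to Ressayre \cite{Re10,Re11}. It is only a tool here, and we include an
argument valid in any characteristic.

Let $\kappa_{C,\lambda}(\Li)$ be the weight of $\lambda$ on the fibers of $\Li$
over $C$. It is linear in $\Li$. For $\Li$ ample, the Hilbert--Mumford criterion
\cite{MFK} says that the unstable locus is the union of the sets $GC^+$, over
the pairs with $\lambda$ in $T$ and $\kappa_{C,\lambda}(\Li)<0$.

\begin{lemma}\label{lem:ineq}
If $(C,\lambda)$ is dominant, then $\kappa_{C,\lambda}\geq0$ on $\lr(G,\hG)$.
There is a finite set $\Pi$ of dominant pairs, with $\lambda$ in $T$, such that
every ample $\Li$ satisfying these inequalities for the pairs in $\Pi$ lies in
$\lr(G,\hG)$.
\end{lemma}

\begin{proof}
If $(C,\lambda)$ is dominant, a nonzero invariant section of $\Li$ is nonzero on
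$C^+$. The weights of $H^0(C^+,\Li)$ are at most $\kappa_{C,\lambda}(\Li)$, which
gives the first assertion.

Choose a complete fan of strictly convex cones in the space of cocharacters of
$T$, such that every root of $H$ has constant sign on the relative interior of
each cone. Let $\Pi$ consist of the dominant pairs in which $\lambda$ is the
primitive generator of an edge.

The sets $C$ and $C^+$ depend on $\lambda$ only through its cone, so they are
finite in number. If $\Li$ is ample and not in $\lr(G,\hG)$, every point of $X$
is unstable. Hence $\kappa_{C,\lambda}(\Li)<0$ for some dominant pair with
$\lambda$ in $T$. Write $\lambda=\sum a_j\lambda_j$, where $a_j>0$ and the
$\lambda_j$ generate the edges of its cone. Let $C_j$ be the component of
$X^{\lambda_j}$ containing $C$. Then $C^+\subset C_j^+$, so
$(C_j,\lambda_j)\in\Pi$. Since
$\kappa_{C,\lambda}=\sum a_j\kappa_{C_j,\lambda_j}$, one of the inequalities
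from $\Pi$ fails at $\Li$.
\end{proof}

\begin{lemma}\label{lem:rad}
Let $(C,\lambda)$ be dominant. If $\kappa_{C,\lambda}(\Li)=0$ for some ample
$\Li\in\lr(G,\hG)$, then $(C,\lambda)$ is radicial.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is in $T$. It suffices to show that
$G\times_PC^+\to X$ is injective on points over the semistable locus. Let
$x\in g_1C^+\cap g_2C^+$ be semistable. As in Kempf's uniqueness argument
\cite{Ke}, choose a maximal torus $T'$ common to the two groups $g_jPg_j^{-1}$.
Multiplying $g_j$ by an element of $P$, we may assume $g_jTg_j^{-1}=T'$.

The $T'$-orbits in $\overline{T'x}$ correspond to the faces of the weight
polytope of $x$ for $\Li$, compatibly with closures. The polytope contains $0$,
since $x$ is semistable. The limit of $x$ under $g_j\lambda g_j^{-1}$
corresponds to the face where this cocharacter is minimal. The minimum is
$-\kappa_{C,\lambda}(\Li)=0$. So both faces contain $0$, and they have a common
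vertex. This gives a $T'$-fixed point $z\in g_1C\cap g_2C$.

The projections of $g_1^{-1}z$ and $g_2^{-1}z$ to $G/B$ are $T$-fixed and lie in
one $G^\lambda$-orbit. They therefore differ by an element of the Weyl group of
$G^\lambda$. They also differ by $g_2^{-1}g_1\in N_G(T)$. The Weyl group acts
freely on $(G/B)^T$, so $g_2^{-1}g_1\in G^\lambda\subset P$.
\end{proof}

\begin{prop}\label{prop:face}
Let $\Face$ be a regular face. There are a subtorus $S\subset T$, a
one-parameter subgroup $\lambda$ of $S$ with $\hG^\lambda=\hG^S$, and $\hw$ with
$\hG^S\cap\hw\hB\hw^{-1}=\hB^S$, such that \eqref{eq:span} defines the span of
$\Face$ and $(C,\lambda)$ is radicial, where $C=G^SB/B\times\hG^S\hw\hB/\hB$.
\end{prop}

We fix such data for each $\Face$, and we let $q$ be the degree of
$(C,\lambda)$.

\begin{proof}
Choose an ample $\Li$ in the relative interior of $\Face$. There are dominant
pairs with $\kappa_{C,\lambda}(\Li)=0$, for instance with $\lambda$ trivial. Take
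one with $\dim C$ minimal. It is radicial by Lemma~\ref{lem:rad}. After
conjugation, $\lambda$ is in $T$ and $C$ contains a point $(B/B,\hw\hB/\hB)$
fixed by $\hB^\lambda$. Let $S$ be the largest subtorus of $T$ central in
$\hG^\lambda$. Then $\hG^S=\hG^\lambda$ and $G^S=G^\lambda$.

Let $\Sigma$ be the subspace \eqref{eq:span}, and let $\Face'$ be the face of
$\lr(G,\hG)$ where $\kappa_{C,\lambda}$ vanishes. By Theorem~\ref{th:geom}(i)
with $i=0$, a globally generated bundle with $\kappa_{C,\lambda}=0$ lies in
$\Face'$ if and only if its restriction to $C$ lies in $\lr(G^S,\hG^S)$. As $S$
acts trivially on $C$, we get $\Face'\subset\Sigma$.

We claim that $\Face'$ is a neighborhood of $\Li$ in $\Sigma$. Apply
Lemma~\ref{lem:ineq} to $(G^S,\hG^S)$, and let $(C',\lambda')$ be one of the
finitely many pairs it provides. If $C'=C$, then $\lambda'$ is in $S$, and
$\kappa_{C',\lambda'}$ vanishes on $\Sigma$. Suppose $C'\neq C$. For large $n$,
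the variety $C'$ is a component of $X^{n\lambda+\lambda'}$. Its attracting set
is the preimage under $\pi\colon C^+\to C$ of its attracting set in $C$ for
$\lambda'$. So $(C',n\lambda+\lambda')$ is dominant for $G$. Its weight on $\Li$
is $\kappa_{C',\lambda'}(\Li)$, which is therefore positive by the minimality of
$\dim C$. All the inequalities thus hold near $\Li$ in $\Sigma$, and the claim
follows.

Hence $\Face'$ spans $\Sigma$ and has $\Li$ in its relative interior, so
$\Face'=\Face$.
\end{proof}

Theorem~\ref{th:main} now follows from Theorem~\ref{th:geom}. Indeed,
\eqref{eq:span} implies $\kappa_{C,\lambda}(\Li)=0$, and $\Li_{|C}$ is the line
bundle attached to $(\nu,\hw\hnu)$ on the flag variety of $G^S\times\hG^S$. The
first inequality in \eqref{eq:sandwich} is the injectivity of $\rho^0$. For the
second, $\Phi_q$ is an injective semilinear map from $H^0(C,\Li)^{G^S}$ to the
image of $H^0(X,\Li^q)^G$.\qed

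\section{Proofs of Theorems~\ref{th:iff} and~\ref{th:Z}}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Let $\Lambda$ be the group in (d). Assume that $q>1$. Choose finitely many line
bundles in $\Face$ which generate $\Lambda$ and have nonzero invariant sections
$f_j$. Since $\rho^0$ is injective, there is a point $z\in C$ at which no $f_j$
vanishes. Let $B_z$ be its stabilizer in $H$, and let $T_z\subset B_z$ be a
maximal torus containing the image of $\lambda$.

The map $G\times_PC^+\to X$ is an inseparable morphism of smooth varieties of
the same dimension, so its differential is nowhere injective. The tangent space
at $[1:z]$ is $\mathfrak u^-\oplus T_zC^+$. The weights of $\lambda$ are
negative on the first summand. They are nonnegative on the second, where the
differential is injective. Hence there is a nonzero
$\xi\in\mathfrak g\cap\mathfrak b_z$ of some weight $-m<0$.

Decompose $\xi=\sum\xi_\beta$ along the positive roots of $(H,B_z,T_z)$. Since
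$\mathfrak g$ embeds in both factors of
$\mathfrak h=\mathfrak g\oplus\hat{\mathfrak g}$, roots of both factors occur.
Fix either factor, and take a root $\beta$ of it with $\xi_\beta\neq0$, of
minimal height. Choose $y\in\mathfrak h_{-\beta}$ with
$[\xi_\beta,y]=d\beta^\vee(1)$. By minimality, the other terms of $[\xi,y]$ lie
in positive root spaces. So $[\xi,y]$ belongs to $\mathfrak b_z$, and its toral
component is $d\beta^\vee(1)$.

Let $f$ be one of the $f_j$, and let $\chi$ be the character of $B_z$ on the
fiber at $z$ of its line bundle. For $\zeta\in\mathfrak b_z$ and any section
$s$, we have $(\zeta s)(z)=d\chi(\zeta)s(z)$. Now $\xi f=0$. Also $yf$ has
$\lambda$-weight $m\neq0$, so it vanishes at $z$. Therefore
\[
\langle\chi,\beta^\vee\rangle f(z)=([\xi,y]f)(z)=(\xi(yf))(z)=0 ,
\]
and $p$ divides $\langle\chi,\beta^\vee\rangle$. The root $\beta$ does not depend
on $j$. Conjugating $(B_z,T_z)$ to $(B\times\hB,T\times\hT)$ gives
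\eqref{eq:cong} on all of $\Lambda$.

A coroot is never divisible by an odd prime, since
$\langle\alpha,\alpha^\vee\rangle=2$. Under the hypothesis of the theorem, one
of the congruences \eqref{eq:cong} thus defines a proper subgroup of $X(T)$ or
of $X(\hT)$. So (d) implies (a). Theorem~\ref{th:main} shows that (a) implies
(b), and (b) clearly implies (c).

Assume (c). Let $\hat\theta$ be a dominant weight for $\hG^S$, and let $\hw_0$
be the longest element of the Weyl group of $\hG^S$. The dual of the Weyl module
of $\hG^S$ of highest weight $\hat\theta$ contains a $\hB^S$-eigenvector of
weight $-\hw_0\hat\theta$. Hence $c_{\theta\,\hat\theta}(G^S,\hG^S)\neq0$ for
$\theta=-(\hw_0\hat\theta)_{|T}$. Fix regular weights $(\nu_0,\hnu_0)\in\Face$
with $c_{\nu_0\,\hnu_0}\neq0$. For large $n$, the weights
$(\theta,\hw^{-1}\hat\theta)+n(\nu_0,\hnu_0)$ are dominant and satisfy
\eqref{eq:span}. Multiplying sections on $C$ shows that their Levi coefficient
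is nonzero. By (c), we get $(\theta,\hw^{-1}\hat\theta)\in\Lambda$. The weights
$\hat\theta$ generate $X(\hT)$, and $X(\hT)\to X(T)$ is onto. This proves (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Z}]
A pair $(C,\lambda)$ with $\lambda$ in $T$ is given by $\lambda$ and a coset in
the Weyl group of $H$. So it makes sense for all $(G,\hG)$ of a given type, and
so does the form $\kappa_{C,\lambda}$.

Fix ample bundles $\mathcal A$ on $X$ and $\mathcal M$ on $G/P$, given by
characters. For $a,b\geq0$, the Euler characteristic of
$\eta^*\mathcal A^a\otimes\mathcal M^b$ on $Y$ is obtained from the
$T$-character of $H^0(Z,\mathcal A^a)$ by Weyl's formula \cite[II.5.10]{Ja}. By
Demazure's formula, it depends only on the type. The same is then true of the
intersection numbers of $\eta^*\mathcal A$ and $\mathcal M$. Set $n=\dim X$. The
fibers of $\eta$ embed in $G/P$, so $\eta$ is surjective if and only if
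$\dim Y\geq n$ and $(\eta^*\mathcal A)^n\cdot\mathcal M^{\dim Y-n}\neq0$. When
$\dim Y=n$, its degree is $(\eta^*\mathcal A)^n/\mathcal A^n$. Thus dominance
and degree depend only on the type. By Lemma~\ref{lem:ineq}, so does the set of
ample points of $\lr(G,\hG)$.

It follows that the pair attached to $\Face$ satisfies the hypotheses of
Lemma~\ref{lem:rad} in characteristic zero as well. (Lemmas~\ref{lem:ineq}
and~\ref{lem:rad} do not use the inclusion $B\subset\hB$.) There it has degree
$1$, which proves (i).

In (ii), all geometric fibers have the same type, so $(C,\lambda)$ has degree
$1$ on each of them. The dual Weyl modules over $R$ are free and commute with
base change. Let $K$ be the cone of the map of Hochschild complexes which
induces the $\rho^i$. It is a complex of flat $R$-modules and commutes with base
change. By Theorem~\ref{th:geom}, the complexes
$K\otimes\operatorname{Frac}(R)$ and $K/\varpi K$ are acyclic, for every prime
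element $\varpi$. So each $\varpi$ acts bijectively on $H^*(K)$, and
$H^*(K)=H^*(K\otimes\operatorname{Frac}(R))=0$. By the universal coefficient
theorem, $K$ remains acyclic after any base change.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Tensor products and Frobenius twists}

The diagonal embedding $G\subset G\times G$ is defined over $\ZZ$. By
Theorem~\ref{th:Z}, the isomorphism behind Roth's rule \cite{Ro} is an
isomorphism of lattices. Twisting a factor by Frobenius changes the situation.
Let $p>0$, let $E=k^2$, and let $F\colon E\to E^{(p)}$ be the Frobenius map.

\medskip\noindent{\bf Example 1.}
Take $G=\SL(E)$ and $\hG=\GL(E\oplus E)\times\SL(E^{(p)})$, so that
\[
X=\PP(E)\times\Fl(E\oplus E)\times\PP(E^{(p)}).
\]
Let $\lambda$ be a coroot. Choose $C$ so that $C^+$ is open in the first two
factors and a point in the third. Then $\eta$ is the product of an identity map
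with the Frobenius of $\PP(E)$, so $q=p$. The group $G^\lambda=T$ acts trivially
on $C$, and $\kappa_{C,\lambda}$ takes both signs on ample bundles. By
Theorem~\ref{th:geom}, the dominant weights with $\kappa_{C,\lambda}=0$ generate
a regular face.

This face contains the weights for which $\nu=0$ and $V_\hnu^*$ is the space of
polynomials $f(x_1,x_2,y)$ of degree $pb$ in $(x_1,x_2)\in E\oplus E$ and of
degree $b$ in $y\in E^{(p)}$. The invariant sections on $Y$ are the polynomials
\[
\psi(\det(z,x_1),\det(z,x_2)),\qquad z\in E,
\]
where $\psi$ is a binary form of degree $pb$. Such a section has the form
$f(x_1,x_2,F(z))$ if and only if $\psi$ is a $p$-th power, as one sees by taking
a basis for $(x_1,x_2)$. The three terms of \eqref{eq:sandwich} are therefore
\[
b+1,\qquad pb+1,\qquad pb+1 .
\]
So the upper bound is attained. Moreover, for $b>0$ the uncorrected rule fails
at every positive multiple of these weights.

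\medskip\noindent{\bf Example 2.}
Embed $\SL_2$ in $\SL_2\times\SL_2$ by the identity and Frobenius, and write
$\hnu=(a,b)$. The same choice of $C$ gives the regular face $\nu+a=pb$, with
$q=p$. The invariant sections on $Y$ are spanned by
$\det(z,x_1)^\nu\det(z,x_2)^a$, where $x_1,x_2$ now represent points of the
first two factors of $X$. Hence the Levi coefficient is $1$, whereas
$c_{\nu\,\hnu}$ is $1$ if $p$ divides $\nu$ and $a$, and $0$ otherwise. This
illustrates \eqref{eq:cong}.

Now take $p=2$ and replace every $\SL_2$ by $\PGL_2$. All weights become even,
so condition (c) of Theorem~\ref{th:iff} holds although $q=2$. The proviso on
coroots cannot be dropped.

\medskip\noindent{\bf Example 3.}
Let $p>2$, and embed $\SL_2$ in $\SL_2^3$ by the identity and two copies of
Frobenius. The weights $\nu=0$ and $\hnu=(a,b,b')=(0,1,1)$ lie on the regular
face $\nu+a+pb=pb'$. The group $G^S$ is a torus, so the target of $\rho^2$
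vanishes. Its source is $H^2(G,(E\otimes E)^{(p)})$, which contains
$H^2(G,\mathfrak g^{(p)})$. This group is nonzero, by the spectral sequence for
the Frobenius kernel $G_1$: we have $H^*(G,\mathfrak g)=0$, $H^1(G_1,k)=0$ and
$H^2(G_1,k)=(\mathfrak g^*)^{(p)}$ \cite[II.12]{Ja}. So $\rho^2$ is not
injective.

\subsection{Kronecker coefficients}

Let $E$ and $F$ be vector spaces of dimensions $e,f\geq2$, and let
$G=\GL(E)\times\GL(F)$. Write $\Delta^\alpha$ and $\nabla^\alpha$ for the Weyl
and Schur functors. For partitions $\alpha,\beta,\gamma$ of the same integer,
with at most $e$, $f$ and $ef$ parts, set
\[
K^i_{\alpha\beta\gamma}
=\Ext^i_G\bigl(\Delta^\alpha E\otimes\Delta^\beta F,\ \nabla^\gamma(E\otimes F)\bigr).
\]
In characteristic zero, $\dim K^0_{\alpha\beta\gamma}$ is the Kronecker
coefficient. Let $\bar\alpha$ and $\bar\beta$ be obtained by deleting the first
parts, and split $\gamma$ into
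\[
\gamma'=(\gamma_2,\dots,\gamma_f),\quad
\gamma''=(\gamma_1,\gamma_{f+1},\dots,\gamma_{ef-e+1}),\quad
\gamma'''=(\gamma_{ef-e+2},\dots,\gamma_{ef}).
\]
Fix decompositions $E=\ell\oplus E'$ and $F=m\oplus F'$, where $\ell$ and $m$
are lines. Let $L\subset G$ be the Levi subgroup preserving them.

\begin{coro}
Assume that $\alpha_1-\beta_1=|\gamma'|-|\gamma'''|$. In every characteristic
and for every $i$, we have $K^i_{\alpha\beta\gamma}\simeq\Ext^i_L(M,N)$, where
\begin{align*}
M&=\ell^{\otimes\alpha_1}\otimes m^{\otimes\beta_1}\otimes
\Delta^{\bar\alpha}E'\otimes\Delta^{\bar\beta}F',\\
N&=\nabla^{\gamma'}(\ell\otimes F')\otimes
\nabla^{\gamma''}\bigl((\ell\otimes m)\oplus(E'\otimes F')\bigr)\otimes
\nabla^{\gamma'''}(E'\otimes m).
\end{align*}
\end{coro}

\begin{proof}
Let $X=\Fl(E)\times\Fl(F)\times\Fl(E^*\otimes F^*)$, with the line bundle $\Li$
attached to $(\alpha,\beta,\gamma)$. Then
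$K^i_{\alpha\beta\gamma}=H^i(G,H^0(X,\Li))$. Let $\lambda$ act with weight $1$
on $\ell$, weight $-1$ on $m$, and weight $0$ on $E'$ and $F'$. Then
$G^\lambda=L$, and $P$ is the stabilizer of $(\ell,F')$.

Let $Z$ be the set of triples of flags $(E_\bullet,F_\bullet,V_\bullet)$ such
that $E_1=\ell$ and $V_1$ vanishes on $\ell\otimes F'$. Consider the limit of a
general point of $Z$. It has $E_1=\ell$ and $F_1=m$. The quotient $V_j/V_{j-1}$
has weight $-1$, $0$ or $1$ according as $\gamma_j$ is placed in $\gamma'$,
$\gamma''$ or $\gamma'''$. These conditions define a component $C$ with
$\overline{C^+}=Z$. We have $H^0(C,\Li)=M^*\otimes N$, and the weight of
$\lambda$ on $\Li_{|C}$ is $\beta_1-\alpha_1+|\gamma'|-|\gamma'''|=0$.

Finally, $\eta$ is birational. Its inverse attaches to a general triple of flags
the line $E_1$ and the hyperplane of $F$ orthogonal to $E_1$ for a bilinear form
spanning $V_1$. So Theorem~\ref{th:geom} applies with $q=1$.
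\end{proof}

For $e=f=2$ the group $L$ is a torus. Hence, if
$\alpha_1-\beta_1=\gamma_2-\gamma_4$, the higher $K^i_{\alpha\beta\gamma}$
vanish and $\dim K^0_{\alpha\beta\gamma}$ is the Kronecker coefficient, in every
characteristic.

In general both sides depend on $p$. Take $e=f=3$, $\alpha=(4,1,1)$,
$\beta=(2,2,2)$ and $\gamma=(2,1,1,1,1)$. The corollary gives
\[
K^0_{\alpha\beta\gamma}\simeq\bigl(\Lambda^2(E'\otimes F')\bigr)^{\SL(E')\times\SL(F')}.
\]
This space is zero over $\CC$. It is nonzero for $p=2$, where the product of the
two symplectic forms is alternating. The corollary is thus more than the complex
rule reduced modulo $p$.

\begin{thebibliography}{MFK94}

\bibitem[BJK26]{BJK} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Reduction rules
for Demazure modules}, arXiv:2602.13966.

\bibitem[Br99]{Br} M.~Brion, \emph{On the general faces of the moment polytope},
Internat. Math. Res. Notices (1999), no.~4, 185--201.

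\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[ChR21]{ChRe} P.-E.~Chaput and N.~Ressayre, \emph{Reduction for
branching multiplicities}, arXiv:2105.14254.

\bibitem[CR11]{CR} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct
images of the structure sheaf in positive characteristic}, Algebra Number Theory
5 (2011), 693--775.

\bibitem[CP05]{CP} A.~Cox and A.~Parker, \emph{Homomorphisms and higher
extensions for Schur algebras and symmetric groups}, arXiv:math/0508521.

\bibitem[DW11]{DW} H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver
representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem[Do98]{Do} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc.
Lecture Note Ser. 253, Cambridge Univ. Press, 1998.

\bibitem[Ja03]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups},
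2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ke78]{Ke} G.~Kempf, \emph{Instability in invariant theory}, Ann. of
Math. 108 (1978), 299--316.

\bibitem[KTT09]{KTT} R.~King, C.~Tollu and F.~Toumazet, \emph{Factorisation of
Littlewood--Richardson coefficients}, J. Combin. Theory Ser. A 116 (2009),
314--333.

\bibitem[MFK94]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric
invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Re10]{Re10} N.~Ressayre, \emph{Geometric invariant theory and the
generalized eigenvalue problem}, Invent. Math. 180 (2010), 389--441.

\bibitem[Re11]{Re11} N.~Ressayre, \emph{Geometric invariant theory and
generalized eigenvalue problem II}, Ann. Inst. Fourier 61 (2011), 1467--1491.

\bibitem[Re21]{Re21} N.~Ressayre, \emph{Reductions for branching coefficients},
J. Lie Theory 31 (2021), 885--896; arXiv:1102.0196.

\bibitem[Ro11]{Ro} M.~Roth, \emph{Reduction rules for Littlewood--Richardson
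coefficients}, Int. Math. Res. Not. (2011), no.~18, 4105--4134.

\bibitem[Te00]{Te} C.~Teleman, \emph{The quantization conjecture revisited},
Ann. of Math. 152 (2000), 1--43.

\end{thebibliography}

\end{document}
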